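\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\setlist[enumerate]{label=(\roman*)}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\f}[1]{\mathbf{#1}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\scalar}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Adj}{Adj}
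\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A short proof of the eigenvalue--degree correspondence\\
for critical Erd\H{o}s--R\'enyi graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alt, Ducatez and Knowles proved that the eigenvalues outside $[-2,2]$ of the
centred and rescaled adjacency matrix of $G(N,d/N)$ are in correspondence with
the vertices of degree $\alpha d$, $\alpha>2$, and lie near
$\pm\alpha/\sqrt{\alpha-1}$. We give a short proof of their theorem, in its full
range of $d$ and with a smaller error term.

We run one breadth-first search, started simultaneously from all vertices of
atypical degree. A union bound shows that, near these vertices, the edges missed
by the search form small components. Elementary quadratic form estimates on the
search forest then give matching upper and lower bounds. As in the original
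proof, we use the bound of Benaych-Georges, Bordenave and Knowles on the
nonbacktracking spectral radius. No pruning, tridiagonalization or delocalization
estimate is needed.
\end{abstract}

\section{Introduction}

The subject of this paper is the spectrum of the Erd\H{o}s--R\'enyi graph
$G=G(N,d/N)$ outside the support of the semicircle law. Let $A$ be the adjacency
matrix of $G$ and put $H:=(A-\E A)/\sqrt d$. When $d\to\infty$ and $d=o(N)$, all
but $o(N)$ eigenvalues of $H$ lie in $[-2,2]$. The position of the others depends
on how well the degrees concentrate.

Krivelevich and Sudakov \cite{KS} expressed the largest eigenvalue of $A$ in
terms of $d$ and the maximal degree. Benaych-Georges, Bordenave and Knowles
showed that $\norm H\leq 2+o(1)$ for $d\gg\log N$ \cite{BBKradii}, and that for
$d\ll\log N$ the extremal eigenvalues of $H$ diverge and are governed by the
largest degrees \cite{BBKlargest}. The critical regime $d\asymp\log N$ was settled
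by Alt, Ducatez and Knowles \cite{ADK}. They proved that each vertex of degree
$\alpha d$ with $\alpha\geq 2+o(1)$ produces two eigenvalues near
$\pm\alpha/\sqrt{\alpha-1}$, and that there are no further outliers. It follows
that outliers appear at $d\approx\log N/(\log4-1)$. Independently, Tikhomirov and
Youssef \cite{TY} found this threshold and the asymptotics of any fixed number of
extremal eigenvalues, using the moment method.

The proof in \cite{ADK} has several long steps. Approximate eigenvectors are built
from concentration estimates for the spheres around a vertex and for the degrees
within them. The graph is pruned to make these vectors orthogonal. Other outliers
are excluded by a delocalization estimate, obtained from an approximate
tridiagonalization and a transfer matrix analysis. A second proof, also based on
the pruned graph, is given in \cite[Theorem 1.7]{ADKdeloc}. It covers
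$\sqrt{\log N}\log\log N\ll d\leq3\log N$, and away from $\pm2$ its error bounds
are sharper than those of \cite{ADK} and than ours. Finer information at the
spectral edge is obtained in \cite{ADKpoisson,HM}, and the method of \cite{ADK} is
carried over to bipartite graphs in \cite{DWWZ}.

Here we prove the main theorem of \cite{ADK} without these steps. We call a vertex
atypical if its degree is not $(1+o(1))d$, and take \emph{all} atypical vertices,
of high or low degree, as the roots of one breadth-first search forest. The trees
of this forest are disjoint by construction, and every vertex in them other than a
root has typical degree by definition. It remains to show that the search misses
few edges, which takes one union bound. The rest of the argument is deterministic,
except for a bound on the nonbacktracking matrix \cite[Theorem 2.5]{BBKradii}. That
bound, which \cite{ADK} also quotes, holds on both sides of the transition and
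makes no reference to the degrees. Apart from it we use only Bernstein's
inequality, Cayley's formula and the min-max principle.

Several ingredients come from earlier work. The derivation of a quadratic form
bound from the Ihara--Bass formula in Section~\ref{sec:bulk} follows
\cite[Section 4]{BBKradii} and \cite[Proposition 6.1]{ADK}. Our union bound merges
variants of the counts in \cite[Lemmas 5.5 and 7.3]{ADK}. The radial profile of our
test vectors is that of \cite{ADK}, and we spread it over an irregular tree in the
manner of Hoory \cite{Hoory}. Splitting a sparse random graph into a forest and a
remainder of small norm goes back at least to \cite{KS}; Buc-d'Alch\'e and Knowles
\cite{BK} recently extracted a global forest from inhomogeneous graphs by a pruning
procedure. Our upper bound combines the classical estimate for the norm of a tree
with a crude form of IMS localization \cite{Simon}. What we add is the choice of
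the forest, the bound on its missing edges, and the observation that these
elementary tools then suffice.

The results are stated in Section~\ref{sec:results}. Sections~\ref{sec:notation}
and~\ref{sec:ideas} fix notation and outline the argument. The two probabilistic
estimates are in Sections~\ref{sec:forest} and~\ref{sec:bulk}, and the lower and
upper bounds on the eigenvalues in Sections~\ref{sec:lower} and~\ref{sec:upper}.
Section~\ref{sec:proofs} completes the proof, and Section~\ref{sec:wigner} treats
sparse Wigner matrices.

\paragraph{Convention.} The parameter $d$ may depend on $N$. Constants never depend
on $N$ or $d$.

\section{Results}\label{sec:results}

Let $G$ be the random graph on $[N]:=\{1,\dots,N\}$ in which each edge is present
independently with probability $p:=d/N$. Write $A$ for its adjacency matrix and set
\[
\ul A:=A-\E A,\qquad H:=\frac{\ul A}{\sqrt d},\qquad
\alpha_x:=\frac1d\sum_{y}A_{xy},\qquad
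\Lambda(a):=\frac{a}{\sqrt{a-1}}\quad(a\geq2).
\]
Let $\sigma$ be a permutation of $[N]$ with
$\alpha_{\sigma(1)}\geq\dots\geq\alpha_{\sigma(N)}$. Eigenvalues are listed in
nonincreasing order, $\lambda_1\geq\dots\geq\lambda_N$. The following is
\cite[Theorem 2.1]{ADK}.

\begin{theorem}[Alt, Ducatez, Knowles]\label{thm:ADK}
Fix $0<\kappa<1/2$. Let $0<\theta\leq1/2$ and
$(\log N)^{4/(5-2\theta)}\leq d\leq N/2$, and let $L$ be the number of vertices $x$
with $\alpha_x\geq2+(\log d)^{-\kappa}$. There is a universal constant $c>0$, and
for each $\nu>0$ a constant $\cC=\cC_{\nu,\kappa}$, such that with probability at
least $1-\cC N^{-\nu}$ both of the following hold.
\begin{enumerate}
\item For $1\leq l\leq L$,
\[
\bigl|\lambda_l(\ul A)-\sqrt d\,\Lambda(\alpha_{\sigma(l)})\bigr|
+\bigl|\lambda_{N+1-l}(\ul A)+\sqrt d\,\Lambda(\alpha_{\sigma(l)})\bigr|
\leq\cC\bigl(d^{-c(\Lambda(\alpha_{\sigma(l)})-2)}+d^{-\theta/3}\bigr)\sqrt d .
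\]
\item For $l=L+1$,
\[
\max\{\lambda_l(\ul A),-\lambda_{N+1-l}(\ul A)\}
\leq\bigl(2+\cC(\log d)^{-2\kappa}\bigr)\sqrt d .
\]
\end{enumerate}
\end{theorem}

We deduce it from a stronger statement, whose error term is uniform up to the edge
of the bulk. Note that $\lambda_l(-H)=-\lambda_{N+1-l}(H)$.

\begin{theorem}\label{thm:main}
For each $\nu>0$ there is a constant $\cC$ such that the following statements hold
with probability at least $1-\cC N^{-\nu}$.
\begin{enumerate}
\item Let $\cC\sqrt{\log N}\leq d\leq(\log N)^{5/4}$ and
$\eps:=(\log N)^{1/4}/\sqrt d$. Then, for both signs,
\begin{align*}
\lambda_l(\pm H)&\leq\Lambda(\alpha_{\sigma(l)}\vee2)+\cC\eps
&&\text{for all }l\in[N],\\
\lambda_l(\pm H)&\geq\Lambda(\alpha_{\sigma(l)})-\cC\eps
&&\text{for all $l$ with }\alpha_{\sigma(l)}\geq2.
\end{align*}
\item Let $(\log N)^{5/4}\leq d\leq N/2$. Then $\alpha_{\sigma(1)}<2$ and
$\norm H\leq2+\cC d^{-1/10}$.
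\end{enumerate}
\end{theorem}

The same proof gives the extension to sparse Wigner matrices stated in
\cite[Section 2]{ADK}. Let $W$ be a Hermitian matrix, independent of $A$, whose
entries on and above the diagonal are independent and satisfy $\E W_{xy}=0$,
$\E\abs{W_{xy}}^2=1$ and $\abs{W_{xy}}\leq M$. Put $X_{xy}:=A_{xy}W_{xy}$.

\begin{theorem}\label{thm:wigner}
Theorems \ref{thm:ADK} and \ref{thm:main} remain true with $X$ in place of $\ul A$
and with $\alpha_x:=d^{-1}\sum_y\abs{X_{xy}}^2$. The constants $\cC$ then also
depend on $M$.
\end{theorem}

\section{Notations}\label{sec:notation}

We fix $\nu>0$ and write $\cC$ for a constant that depends only on $\nu$ and may
change from line to line. An event holds \emph{with very high probability} if its
probability is at least $1-\cC N^{-\nu}$. Since $\cC$ may be enlarged, we always
assume that $N$ is large in terms of $\nu$.

Vectors are written $\f w=(w_x)_{x\in[N]}$, and $\f w|_S$ is obtained from $\f w$ by
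setting the entries outside $S$ to zero. Norms are Euclidean norms and the
associated operator norms. A graph $\Gamma$ has vertex set $V(\Gamma)$, edge set
$E(\Gamma)$ and adjacency matrix $\Adj(\Gamma)$. Subgraphs need not be induced.

If $Y$ is binomial with $\E Y\leq d$, then Bernstein's inequality gives
\begin{equation}\label{eq:bernstein}
\P\bigl(\abs{Y-\E Y}\geq\delta d\bigr)\leq2\ee^{-\delta^2d/3}
\qquad(0\leq\delta\leq1).
\end{equation}
The function $\Lambda$ is increasing on $[2,\infty)$, and
\begin{equation}\label{eq:Lambda}
\Lambda(a)=\frac at=t+\frac1t,\qquad\text{where }t:=\sqrt{a-1}\geq1 .
\end{equation}

\section{Main ideas of the proof}\label{sec:ideas}

Let $\cV$ be the set of vertices with $\abs{\alpha_x-1}>\eps$, and let $F$ be a
breadth-first search forest with root set $\cV$. An edge missed by $F$ either closes
a cycle in one tree or joins two trees. So a connected set of many missed edges
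near $\cV$ yields a small connected subgraph with many cycles or many atypical
vertices, and such subgraphs are unlikely. Hence, up to distance $r\asymp1/\eps$
from $\cV$, the matrix $H$ is close to $\Adj(F)/\sqrt d$.

In $F$, a root $x$ has about $\alpha_xd$ children and the other vertices have about
$d$. For $t\geq1$, apply the inequality
\[
\frac2{\sqrt d}\abs{w_yw_z}\leq\frac{w_y^2}{td}+tw_z^2
\]
to each parent $y$ and child $z$, and sum. A root $x$ receives a coefficient of
about $\alpha_x/t$, and any other vertex about $t+1/t$. These agree when
$t=\sqrt{\alpha_x-1}$, and their common value is $\Lambda(\alpha_x)$. Vectors for
which the inequality is nearly an equality give the lower bound.

For the upper bound we cut an arbitrary vector at a distance from $\cV$ where it
has mass at most $1/r$. The inner part is bounded as above. The outer part vanishes
on $\cV$, and for such vectors the Ihara--Bass formula gives the bound $2+O(\eps)$.

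\section{The forest rooted at the atypical vertices}\label{sec:forest}

In this section and in Sections \ref{sec:lower} and \ref{sec:upper} we set
$K:=13(\nu+2)$ and $s:=\sqrt{\log N}$, and assume that
\begin{equation}\label{eq:range}
(24K)^2s\leq d\leq(\log N)^{5/4}.
\end{equation}
We use the parameters
\begin{equation}\label{eq:parameters}
\eps:=\sqrt{s/d},\qquad k:=\lceil Ks\rceil,\qquad
n:=\frac{\eps d}2=\frac s{2\eps},\qquad
r:=\Bigl\lfloor\frac1{8K\eps}\Bigr\rfloor .
\end{equation}
By \eqref{eq:range} we have $\eps\leq1/(24K)$, so that $r\geq3$ and
\begin{equation}\label{eq:r}
\frac1r\leq16K\eps,\qquad (k+1)(r+3)\leq2Ks\cdot2r\leq n .
\end{equation}

Let $\cV:=\{x\in[N]:\abs{\alpha_x-1}>\eps\}$ be the set of \emph{atypical} vertices.
Let $S_j$ be the set of vertices at distance exactly $j$ from $\cV$ in $G$, and put
$B_j:=S_0\cup\dots\cup S_j$. For $z\in S_j$ with $j\geq1$, the \emph{parent}
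$\hat z$ of $z$ is its smallest neighbour in $S_{j-1}$. The edges $\{z,\hat z\}$
form a forest $F$ on $[N]$, in which distinct vertices of $\cV=S_0$ are the roots of
distinct trees. Define
\[
T:=\frac{\Adj(F)}{\sqrt d},\qquad
\beta_y:=\sum_{z:\,\hat z=y}\abs{T_{zy}}^2 .
\]
Thus $d\beta_y$ is the number of children of $y$, and $\beta_y\leq\alpha_y$.

\begin{proposition}[Approximation by the forest]\label{pro:forest}
With very high probability,
\begin{enumerate}
\item $\beta_y\geq\alpha_y-\eps$ for all $y\in B_{r+1}$;
\item $\norm{(H-T)\f v}\leq\cC\eps\norm{\f v}$ for all $\f v$ supported in $B_r$.
\end{enumerate}
\end{proposition}

The proposition is a deterministic consequence of the next lemma, which we prove at
the end of the section.

\begin{lemma}[Few atypical vertices and few cycles]\label{lem:count}
With very high probability, $\abs\cV\leq N/d^2$ and every connected subgraph
$\Gamma$ of $G$ with at most $n$ vertices satisfies
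\begin{equation}\label{eq:count}
\abs{V(\Gamma)\cap\cV}+\bigl(\abs{E(\Gamma)}-\abs{V(\Gamma)}+1\bigr)<k .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{pro:forest}]
We work on the event of Lemma \ref{lem:count}. Let $R$ be the graph on $[N]$ formed
by the edges of $G$ that are not in $F$ and have an endpoint in $B_{r+1}$. We claim
that
\begin{equation}\label{eq:claim}
\text{every connected component of $R$ has fewer than $k$ edges.}
\end{equation}
Otherwise $R$ has a connected subgraph with exactly $k$ edges. It has at most $k+1$
vertices, all in $B_{r+2}$. Add to it the path in $F$ from each of these vertices to
its root. The result is a connected graph $\Gamma$ with at most $(k+1)(r+3)\leq n$
vertices. Its edges are the $k$ chosen edges of $R$, together with one edge
$\{z,\hat z\}$ for each $z\in V(\Gamma)\setminus\cV$. So the left-hand side of
\eqref{eq:count} equals $k+1$, a contradiction.

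By \eqref{eq:claim}, a vertex $y\in B_{r+1}$ has at most $k-1$ neighbours in $R$. It
has at most one parent, and its remaining neighbours in $G$ are its children. Since
$k\leq n\leq\eps d$, this proves (i).

In particular, every vertex of $B_{r+1}\setminus\cV$ has at least
$(1-2\eps)d\geq d/2$ children. Hence $\abs{S_j}\leq4\abs{S_{j+2}}/d^2$ for
$1\leq j\leq r$, and summing over $j$ gives
$\abs{B_r}\leq\abs\cV+4N/d^2\leq5N/d^2$. For $\f v$ supported in $B_r$ we have
\[
\sqrt d\,(H-T)\f v=\Adj(R)\f v-(\E A)\f v .
\]
Bounding each component of $R$ by its Hilbert--Schmidt norm, we get
$\norm{\Adj(R)}\leq\sqrt{2k}$ from \eqref{eq:claim}. The entries of $\E A$ lie in
$[0,p]$, so
$\norm{(\E A)\f v}\leq p\sqrt{N\abs{B_r}}\,\norm{\f v}\leq\sqrt5\,\norm{\f v}$.
As $\sqrt{2k}+\sqrt5\leq\cC\sqrt s=\cC\eps\sqrt d$, this proves (ii).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:count}]
Fix $S\subset[N]$ with $\abs S=m\leq n$. For $x\in S$ let $Y_x$ be the number of
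neighbours of $x$ outside $S$. The variables $Y_x$ are binomial with mean $d-mp$.
They are independent of each other and of the edges inside $S$. The number of
neighbours of $x$ inside $S$ differs from $mp$ by at most $m\leq\eps d/2$, so
$x\in\cV$ implies $\abs{Y_x-\E Y_x}\geq\eps d/2$. By \eqref{eq:bernstein}, this has
probability at most $\eta:=2\ee^{-s/12}$. Consequently, for any $i$ given vertices
of $S$ and any $j$ given pairs in $S$,
\begin{equation}\label{eq:joint}
\P(\text{the $i$ vertices are atypical and the $j$ pairs are edges of }G)
\leq\eta^ip^j .
\end{equation}

If \eqref{eq:count} fails, then $G$ contains a tree on some set $S$ of $m\leq n$
vertices, together with $i$ atypical vertices in $S$ and $k-i$ further edges inside
$S$, for some $0\leq i\leq k$. By Cayley's formula and \eqref{eq:joint}, this has
probability at most
\begin{equation}\label{eq:union}
\sum_{1\leq m\leq n}\binom Nm m^{m-2}p^{m-1}\,(m\eta+m^2p)^k
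\leq2N(\ee d)^n(n\eta+n^2p)^k,
\end{equation}
where we used $\binom Nm\leq(\ee N/m)^m$ and $\sum_m m^{-2}\leq2$.

Next, put $N':=\lceil N/d^2\rceil\geq k$. If $\abs\cV>N/d^2$, then $\cV$ has at least
$\binom{N'}k$ subsets of size $k$. By Markov's inequality and \eqref{eq:joint}, this
has probability at most
\begin{equation}\label{eq:markov}
\binom Nk\binom{N'}k^{-1}\eta^k\leq(\ee d^2\eta)^k .
\end{equation}

Since $d\leq(\log N)^{5/4}$, we have $n\leq(\log N)^{7/8}$. For large $N$ it follows
that $2(\ee d)^n\leq N$, and that $n\eta+n^2p$ and $\ee d^2\eta$ are both at most
$\ee^{-s/13}$. Finally, $\ee^{-ks/13}\leq N^{-K/13}=N^{-\nu-2}$. So both
\eqref{eq:union} and \eqref{eq:markov} are at most $N^{-\nu}$.
\end{proof}

\section{Quadratic form estimate away from the large degrees}\label{sec:bulk}

In this section we assume only that $1\leq d\leq N/2$.

\begin{proposition}\label{pro:bulk}
Let $d^{-1/2}\vee N^{-1/10}\leq\delta\leq1$. With very high probability, every
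$\f w$ supported in $\{y:\alpha_y\leq1+\delta\}$ satisfies
$\abs{\scalar{\f w}{H\f w}}\leq(2+\cC\delta)\norm{\f w}^2$.
\end{proposition}

The nonbacktracking matrix $\cB$ of a matrix $H$ acts on functions $f$ on $[N]^2$ by
\[
(\cB f)(x,y):=\sum_{z\neq x}H_{yz}f(y,z).
\]
Let $\rho(\cB)$ be its spectral radius. We quote the homogeneous case of
\cite[Theorem 2.5]{BBKradii}.

\begin{theorem}[Benaych-Georges, Bordenave, Knowles]\label{thm:BBK}
There are universal constants $C_0,c_0>0$ with the following property. Let
$1\leq q\leq N^{1/10}$, and let $H$ be an $N\times N$ Hermitian random matrix whose
entries on and above the diagonal are independent and centred, with
$\E\abs{H_{xy}}^2\leq1/N$ and $\abs{H_{xy}}\leq1/q$ almost surely. Then
$\P(\rho(\cB)\geq\tau)\leq C_0N^{3-c_0q\log\tau}$ for all $\tau\geq1$.
\end{theorem}

\begin{proof}[Proof of Proposition \ref{pro:bulk}]
Theorem \ref{thm:BBK} applies to $H$ with $q=1/\delta$. Put $\tau:=1+\cC\delta$ with
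$\cC\geq1$. By concavity, $q\log\tau\geq\log(1+\cC)$, so if $\cC$ is large enough
then $\rho(\cB)<\tau$ with very high probability. We work on this event.

For real $t$ with $\abs t\geq\tau$, define the Hermitian matrix $Q(t)$ by
\[
(Q(t)\f v)_y:=v_y-\sum_zH_{yz}f(y,z),\qquad\text{where}\quad
f(y,z):=\frac{tv_z-H_{zy}v_y}{t^2-\abs{H_{yz}}^2}.
\]
Direct substitution gives $tf(x,y)+H_{yx}f(y,x)=v_y$. Hence $Q(t)\f v=0$ implies
\[
(\cB f)(x,y)=v_y-H_{yx}f(y,x)=tf(x,y).
\]
As $\abs t>\rho(\cB)$, this forces $f=0$ and then $\f v=0$. (This is one direction
of the Ihara--Bass formula.) So $Q(t)$ is invertible for $\abs t\geq\tau$. It is
continuous in $t$ and tends to the identity as $\abs t\to\infty$. Therefore $Q(\tau)$
and $Q(-\tau)$ are positive definite, which after multiplication by $\tau$ gives
\[
\biggl|\sum_{y,z}\frac{\tau^2H_{yz}}{\tau^2-\abs{H_{yz}}^2}\,w_yw_z\biggr|
\leq\sum_yw_y^2\biggl(\tau+\sum_z
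\frac{\tau\abs{H_{yz}}^2}{\tau^2-\abs{H_{yz}}^2}\biggr).
\]
Since $2\abs{w_yw_z}\leq w_y^2+w_z^2$, the sum on the left differs from
$\scalar{\f w}{H\f w}$ by at most
$\sum_{y,z}w_y^2\abs{H_{yz}}^3/(\tau^2-\abs{H_{yz}}^2)$. We conclude that
\[
\abs{\scalar{\f w}{H\f w}}
\leq\sum_yw_y^2\biggl(\tau+\sum_z\frac{\abs{H_{yz}}^2}{\tau-\abs{H_{yz}}}\biggr).
\]
Here $\tau-\abs{H_{yz}}\geq\tau-\delta\geq1$. Moreover,
$\sum_z\abs{H_{yz}}^2\leq(1-p)\alpha_y+p\leq1+\delta$ whenever $w_y\neq0$. So the
right-hand side is at most $(\tau+1+\delta)\norm{\f w}^2$.
\end{proof}

\section{Lower bounds on the extremal eigenvalues}\label{sec:lower}

\begin{proposition}\label{pro:lower}
Assume \eqref{eq:range}. With very high probability,
$\lambda_l(\pm H)\geq\Lambda(\alpha_{\sigma(l)})-\cC\eps$ for all $l$ with
$\alpha_{\sigma(l)}\geq2$.
\end{proposition}

\begin{proof}
We work on the event of Proposition \ref{pro:forest}. Put $a:=\alpha_{\sigma(l)}$
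and $t:=\sqrt{a-1}$, and let $x\in\{\sigma(1),\dots,\sigma(l)\}\subset\cV$. By
Proposition \ref{pro:forest}\,(i),
\begin{equation}\label{eq:beta}
\sqrt{\beta_x}\geq\sqrt a-2\eps,\qquad
\sqrt{\beta_y}\geq1-2\eps\quad\text{for }y\in B_r\setminus\cV .
\end{equation}
Let $\f g_0$ be the indicator vector of $x$. For $0\leq j<r$ define $\f g_{j+1}$ by
\[
g_{j+1}(z):=\frac{T_{z\hat z}}{\sqrt{\beta_{\hat z}}}\,g_j(\hat z)
\quad\text{for }z\in S_{j+1},
\]
and $g_{j+1}(z):=0$ otherwise. Each $\f g_j$ is a unit vector supported on the
vertices of $S_j$ in the tree of $x$, and
$\scalar{\f g_{j+1}}{T\f g_j}=\sum_y\abs{g_j(y)}^2\sqrt{\beta_y}$. Set
\[
\f v^{(x)}:=\sum_{j=0}^ru_j\f g_j,\qquad u_0:=a^{-1/2},\qquad
u_j:=t^{-j}\quad(j\geq1).
\]
The edges of $F$ join consecutive sets $S_j$, so \eqref{eq:beta} gives
\[
\scalar{\f v^{(x)}}{T\f v^{(x)}}
=2\sum_{j=0}^{r-1}u_ju_{j+1}\scalar{\f g_{j+1}}{T\f g_j}
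\geq2\sum_{j=0}^{r-1}t^{-2j-1}-4\eps\norm{\f v^{(x)}}^2 .
\]
On the other hand, by \eqref{eq:Lambda},
\[
\Lambda(a)\norm{\f v^{(x)}}^2=\frac1t+\Bigl(t+\frac1t\Bigr)\sum_{j=1}^rt^{-2j}
=2\sum_{j=0}^{r-1}t^{-2j-1}+t^{-2r-1},
\]
and $t^{-2r-1}\leq\norm{\f v^{(x)}}^2/r$ because $t\geq1$. Hence
\begin{equation}\label{eq:rayleigh}
\scalar{\f v}{T\f v}\geq\bigl(\Lambda(a)-1/r-4\eps\bigr)\norm{\f v}^2
\end{equation}
for $\f v=\f v^{(x)}$. The $l$ vectors $\f v^{(x)}$ are supported in different trees
of $F$, so \eqref{eq:rayleigh} holds on their $l$-dimensional span. They are also
supported in $B_r$, so Proposition \ref{pro:forest}\,(ii) lets us replace $T$ by $H$
at a cost of $\cC\eps\norm{\f v}^2$. The max-min principle and \eqref{eq:r} give the
claim for $H$. For $-H$, replace $u_j$ by $(-1)^ju_j$, which reverses the sign of
$\scalar{\f v^{(x)}}{T\f v^{(x)}}$.
\end{proof}

\section{Upper bounds on the extremal eigenvalues}\label{sec:upper}

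\begin{proposition}\label{pro:upper}
Assume \eqref{eq:range}. With very high probability,
$\lambda_l(\pm H)\leq\Lambda(\alpha_{\sigma(l)}\vee2)+\cC\eps$ for all $l\in[N]$.
\end{proposition}

\begin{proof}
We work on the events of Proposition \ref{pro:forest} and of Proposition
\ref{pro:bulk} with $\delta=\eps$. The latter applies because
$\eps\geq d^{-1/2}\geq N^{-1/10}$. Put $a:=\alpha_{\sigma(l)}\vee2$ and
$t:=\sqrt{a-1}$. By the min-max principle, it suffices to show that
$\abs{\scalar{\f w}{H\f w}}\leq\Lambda(a)+\cC\eps$ for every unit vector $\f w$ that
vanishes at $\sigma(1),\dots,\sigma(l-1)$.

Choose $j\in\{1,\dots,r\}$ with $\norm{\f w|_{S_j}}^2\leq1/r$, and split $\f w$ into
$\f w':=\f w|_{B_{j-1}}$ and $\f w'':=\f w-\f w'$. Then
\[
\scalar{\f w}{H\f w}=\scalar{\f w'+2\f w''}{H\f w'}+\scalar{\f w''}{H\f w''}.
\]
The vector $\f w'$ is supported in $B_r$, and $\f w''$ vanishes on $\cV$. So
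Propositions \ref{pro:forest}\,(ii) and \ref{pro:bulk} yield
\begin{equation}\label{eq:split}
\abs{\scalar{\f w}{H\f w}}
\leq\abs{\scalar{\f w'+2\f w''}{T\f w'}}+2\norm{\f w''}^2+\cC\eps .
\end{equation}
The first term on the right involves exactly the edges of $F$ within $B_j$. Using
$2\abs{T_{z\hat z}w_{\hat z}w_z}\leq t^{-1}\abs{T_{z\hat z}}^2w_{\hat z}^2+tw_z^2$,
we get
\[
\abs{\scalar{\f w'+2\f w''}{T\f w'}}
\leq2\sum_{z\in B_j\setminus\cV}\abs{T_{z\hat z}w_{\hat z}w_z}
\leq\sum_{y\in B_{j-1}}\frac{\beta_y}t\,w_y^2+t\sum_{z\in B_j\setminus\cV}w_z^2 .
\]
If $y\in\cV$ and $w_y\neq0$, then $\beta_y\leq\alpha_y\leq a$, so the coefficient of
$w_y^2$ is at most $a/t=\Lambda(a)$. If $y\in B_{j-1}\setminus\cV$, then
$\beta_y\leq1+\eps$, so the coefficient is at most
$(1+\eps)/t+t\leq\Lambda(a)+\eps$. If $y\in S_j$, the coefficient is $t$. Inserting
this into \eqref{eq:split}, and using $t\leq\Lambda(a)$ and $2\leq\Lambda(a)$, we
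obtain
\[
\abs{\scalar{\f w}{H\f w}}
\leq\Lambda(a)\norm{\f w'}^2+t\norm{\f w|_{S_j}}^2+2\norm{\f w''}^2+\cC\eps
\leq\Lambda(a)+2\norm{\f w|_{S_j}}^2+\cC\eps .
\]
By the choice of $j$ and \eqref{eq:r}, the right-hand side is at most
$\Lambda(a)+\cC\eps$.
\end{proof}

\section{Proofs of Theorems \ref{thm:ADK} and \ref{thm:main}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (i) is the combination of Propositions \ref{pro:lower} and \ref{pro:upper}. For
(ii), put $\delta:=\sqrt{3(\nu+1)}\,d^{-1/10}$, which is less than $1$ for large
$N$. Since $d^{4/5}\geq\log N$, the bound \eqref{eq:bernstein} gives
$\P(\alpha_x>1+\delta)\leq2N^{-\nu-1}$ for each $x$. So with very high probability
$\alpha_{\sigma(1)}\leq1+\delta<2$, and Proposition \ref{pro:bulk} then applies to
all vectors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ADK}]
The hypothesis implies $d\geq(\log N)^{4/5}$. For large $N$ we therefore have
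$d\geq\cC\sqrt{\log N}$ and $d^{-1/10}\leq10(\log d)^{-2\kappa}$. If
$d\geq(\log N)^{5/4}$, then Theorem \ref{thm:main}\,(ii) gives $L=0$ and the required
bound on $\norm{\ul A}$.

If $d\leq(\log N)^{5/4}$, we apply Theorem \ref{thm:main}\,(i). From
$\log N\leq d^{5/4}$ and $\theta\leq1/2$ we get $\eps\leq d^{-3/16}\leq d^{-\theta/3}$.
This proves (i), for any choice of $c$. For (ii), note that
$\alpha_{\sigma(L+1)}<2+u$ with $u:=(\log d)^{-\kappa}$. By \eqref{eq:Lambda},
\[
\Lambda(\alpha_{\sigma(L+1)}\vee2)\leq\Lambda(2+u)
=2+\frac{(\sqrt{1+u}-1)^2}{\sqrt{1+u}}\leq2+\frac{u^2}4 .
\]
Since also $\eps\leq d^{-1/10}\leq10u^2$, the claim follows.
\end{proof}

\section{Extension to sparse Wigner matrices}\label{sec:wigner}

\begin{proof}[Proof of Theorem \ref{thm:wigner}]
Now $H=X/\sqrt d$ and $\alpha_x=\sum_y\abs{H_{xy}}^2$. Define $\cV$, $F$ and $R$ as
before. Let $T$ agree with $H$ on the edges of $F$ and vanish elsewhere, and keep
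the formula for $\beta_y$. Vectors are complex, so $w_y^2$ is read as $\abs{w_y}^2$
and scalar products are Hermitian. Three changes are needed.

First, the variables $\abs{X_{xy}}^2$, $x<y$, are independent, lie in $[0,M^2]$ and
have mean $p$. So \eqref{eq:bernstein} holds, with $3M^2$ in place of $3$, for the
sums $Y_x:=\sum_{y\notin S}\abs{X_{xy}}^2$ and $d\alpha_x$. Take
\[
K:=13M^2(\nu+2),\qquad n:=\frac{\eps d}{2M^2},\qquad
r:=\Bigl\lfloor\frac1{8KM^2\eps}\Bigr\rfloor,
\]
and assume $d\geq(24KM^2)^2s$. Then $1/r\leq\cC\eps$ and $(k+1)(r+3)\leq n$ as
before. The proof of Lemma \ref{lem:count} goes through with
$\eta:=2\ee^{-s/(12M^2)}$ and with $\ee^{-s/(13M^2)}$ in place of $\ee^{-s/13}$.

Second, \eqref{eq:claim} gives $\beta_y\geq\alpha_y-kM^2/d\geq\alpha_y-\eps$ on
$B_{r+1}$. It also gives $\norm{(H-T)\f v}\leq M\sqrt{2k/d}\,\norm{\f v}$ for $\f v$
supported in $B_r$, since there is no term $\E A$. This is Proposition
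\ref{pro:forest}.

Third, Proposition \ref{pro:bulk} holds with the same proof if in addition
$\delta\geq M/\sqrt d$. For large $N$ this is true of $\delta=\eps$, and of
$\delta=M\sqrt{3(\nu+1)}\,d^{-1/10}$, which is the value to use in
Section~\ref{sec:proofs}. The rest of Sections \ref{sec:lower}--\ref{sec:proofs} is
unchanged.
\end{proof}

\end{document}
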